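\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\operatorname{mr}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\co}{\overline}

\begin{document}

\title[Minimum rank, minimum degree, and shifting]{Minimum rank, minimum degree, and shifting along edges}
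\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with $n$ vertices and minimum degree $\delta(G)$. We prove that
\[
\mr^{\F}(G)\le n-\delta(G)
\]
for every infinite field $\F$. This is the Delta Conjecture of a 2006 American Institute of Mathematics workshop in its full generality; the real case was recently proved by Hall. The bound is one instance of a general criterion, under which a rule for deleting colors from lists produces a faithful orthogonal representation over any infinite field. Over $\R$ we prove a stronger theorem: the Colin de Verdi\`ere type parameter $\nu^=$ does not increase under a Kelmans transformation along an edge. This extends minor monotonicity. It also gives a single combinatorial lower bound for positive semidefinite maximum nullity that contains the clique minor bound, Hall's bound, and the treewidth bound of Sinkovic and van der Holst. As consequences, over every infinite field we obtain the weak Graph Complement Conjecture with coefficient $4/3$, and the exact conjecture for chordal graphs and regular graphs.
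\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How small can the rank of a symmetric matrix be if a graph dictates which of its off-diagonal entries vanish? Throughout, $G$ is a finite simple graph on $n\ge1$ vertices and $\co G$ is its complement. For a field $\F$, let $\cS^\F(G)$ consist of the symmetric matrices $(a_{vw})$ over $\F$, indexed by $V(G)$, whose off-diagonal entries are nonzero exactly at the edges of $G$. The \emph{minimum rank} and the \emph{maximum nullity} of $G$ are
\[
\mr^\F(G):=\min\{\operatorname{rank}A:A\in\cS^\F(G)\},
\qquad
\M^\F(G):=n-\mr^\F(G).
\]
We write $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree, and $\tw(G)$ for the treewidth. The \emph{degeneracy} $\delta^*(G)$ is the largest minimum degree of an induced subgraph.

Hu and Tang \cite{HT} recently computed the minimum rank of the complements of threshold Kneser graphs over all infinite fields, answering a question from the 2006 AIM workshop on spectra of matrix patterns. The same workshop posed two conjectures about all graphs \cite{AIM}. One is the Graph Complement Conjecture,
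\begin{equation}\label{eq:gcc}
\mr^\R(G)+\mr^\R(\co G)\le n+2;
\end{equation}
see \cite{BBFHHH,BFGL}. The other is the Delta Conjecture, which asserts a positive answer to the following problem.

\begin{problem}[\cite{AIM}]\label{prob:delta}
Does $\mr^\F(G)\le n-\delta(G)$ hold for every graph $G$ and every infinite field $\F$?
\end{problem}

The bipartite case was settled in \cite{BFHRS}. Over $\R$, Lov\'asz, Saks and Schrijver \cite{LSS} proved the inequality with vertex connectivity in place of minimum degree, and Hall \cite{Hall} has now proved it as stated. Our first theorem answers Problem~\ref{prob:delta} for all infinite fields.

\begin{theorem}\label{thm:fields}
For every graph $G$ on $n$ vertices and every infinite field $\F$,
\begin{align}
\mr^\F(G)&\le n-\delta^*(G)\le n-\delta(G),\label{eq:delta}\\
\mr^\F(\co G)&\le\min\{\tw(G)+2,\ 2\delta^*(G)+1\}.\label{eq:compl}
\end{align}
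\end{theorem}

\begin{remark}[Finite fields]
No finite field satisfies \eqref{eq:delta} for all graphs. Let $|\F|=q$, and let $G$ be the complement of a matching with $m>q^2$ edges, so that $\delta(G)=n-2$. Pick one end of each matching edge. In any $A\in\cS^\F(G)$ the $m$ corresponding rows are distinct, since each is the only one of them that vanishes in the column of its partner. Hence $\operatorname{rank}A>2$.
\end{remark}

Over $\R$, the two bounds in \eqref{eq:compl} are due to Sinkovic and van der Holst \cite{SvdH} and to Mitchell \cite{Mitchell}. We derive all three bounds from one criterion, Theorem~\ref{thm:scheme}. As in \cite{LSS,Hall}, the vectors of a representation are chosen one at a time, and the vertex ordering used for \eqref{eq:delta} is Hall's. Hall proves that the construction succeeds by isolating a leading monomial in a diagrammatic expansion, a method that may well adapt to other fields. The proof here is different and short: it degenerates the subspaces of available vectors to coordinate subspaces.

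Our second theorem is a stronger statement over $\R$. A real symmetric matrix $A$ that vanishes at the nonedges of $G$ has the \emph{Strong Arnold Property with respect to $G$} if $X=0$ is the only symmetric matrix that vanishes on the diagonal and at the edges of $G$ and satisfies $AX=0$. Colin de Verdi\`ere's parameter $\nu(G)$ is the largest nullity of a positive semidefinite $A\in\cS^\R(G)$ with this property \cite{CdV}. If the entries of $A$ at edges are also allowed to vanish, one obtains the parameter $\nu^=(G)$ of van der Holst \cite{vdH}; see also \cite{LV}. Thus
\[
\nu(G)\le\M^\R(G)\qquad\text{and}\qquad\nu(G)\le\nu^=(G).
\]

Let $uv$ be an edge of $G$. The \emph{shift} $G_{v\to u}$ is obtained by replacing the edge $vw$ with $uw$ for every neighbor $w\ne u$ of $v$ that is not adjacent to $u$. This is the transformation of Kelmans \cite{Kelmans}, restricted to adjacent pairs. Deleting $v$ from $G_{v\to u}$ gives the contraction $G/uv$. A shift is therefore a contraction that loses no edges: those that would have become parallel remain at $v$. Let $\omega^*(G)$ be the largest order of a complete graph that can be obtained from $G$ by shifts and by deleting vertices and edges.

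\begin{theorem}\label{thm:shift}
For every graph $G$ and every edge $uv$ of $G$,
\[
\nu^=(G)\ge\nu^=(G_{v\to u}).
\]
Moreover,
\[
\M^\R(G)\ge\nu(G)\ge\nu^=(G)-1\ge\omega^*(G)-1.
\]
\end{theorem}

The first inequality contains the known monotonicity of $\nu^=$ under contraction. Its proof is a perturbation argument related to the proofs of minor monotonicity in \cite{CdV,vdH} and to Whiteley's vertex splitting \cite{Whiteley}. The second inequality unifies three bounds that previously had separate proofs. We show by short combinatorial arguments that $\omega^*(G)$ is at least each of
\[
\text{the largest order of a clique minor},\qquad
\delta^*(G)+1,\qquad n-\tw(\co G)-1.
\]
In particular, Hall's inequality $\nu(G)\ge\delta(G)$ is a special case of Theorem~\ref{thm:shift}.

The Graph Complement Conjecture itself is not settled here. We prove a weak form and two exact cases over every infinite field, and we show that the full conjecture would follow from a purely combinatorial inequality for $\omega^*$.

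\subsection*{Paper organization}
Section~\ref{sec:prelim} collects facts about transversal orthogonal representations. Section~\ref{sec:fields} proves the list criterion and Theorem~\ref{thm:fields}. Section~\ref{sec:real} proves Theorem~\ref{thm:shift} and the three lower bounds for $\omega^*$. Section~\ref{sec:cons} gives the consequences for complements.

\section{Preliminaries}\label{sec:prelim}

Write $[d]=\{1,\dots,d\}$, and let $x\cdot y=\sum_ix_iy_i$ on $\F^d$. A \emph{representation} of $G$ in $\F^d$ is a family of vectors $(x_v)_{v\in V(G)}$ with $x_v\cdot x_w=0$ for every nonedge $vw$. Zero vectors are allowed. The representation is \emph{faithful} if $x_v\cdot x_w\ne0$ for every edge $vw$. In that case its Gram matrix lies in $\cS^\F(G)$ and has rank at most $d$, so $\mr^\F(G)\le d$.

In the rest of this section $\F=\R$. Let $\co E$ be the set of nonedges of $G$, and define
\[
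\Phi_G:(\R^d)^{V(G)}\to\R^{\co E},\qquad
\Phi_G(x)=(x_v\cdot x_w)_{vw\in\co E}.
\]
A representation is \emph{transversal} if the differential of $\Phi_G$ at it is surjective. Equivalently, $X=0$ is the only symmetric matrix supported on $\co E$ with
\begin{equation}\label{eq:stress}
\sum_wX_{vw}x_w=0\qquad\text{for all }v\in V(G).
\end{equation}
If $A$ is the Gram matrix of the representation, then \eqref{eq:stress} is equivalent to $AX=0$. So transversality is the Strong Arnold Property with respect to $G$. Since every positive semidefinite matrix is a Gram matrix,
\begin{equation}\label{eq:nu-eq}
\nu^=(G)=n-\min\{d\ge0:G\text{ has a transversal representation in }\R^d\}.
\end{equation}

The next two lemmas are elementary, and we prove them to keep the paper self-contained.

\begin{lemma}\label{lem:mono}
Deleting an edge or a vertex does not increase $\nu^=$. Moreover, $\nu^=(K_m)=m$.
\end{lemma}

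\begin{proof}
A transversal representation of $G-e$ is also one of $G$, because $G$ has fewer nonedges.

Given a transversal representation of $G-v$ in $\R^d$, regard it as lying in $\R^{d+1}$ and assign the last unit vector to $v$. Suppose that $X$ satisfies \eqref{eq:stress}. The last coordinate gives $X_{wv}=0$ for all $w$, and transversality for $G-v$ then gives $X=0$. Hence $\nu^=(G)\ge\nu^=(G-v)$ by \eqref{eq:nu-eq}.

Finally, $K_m$ has no nonedges, so its representation in $\R^0$ is transversal.
\end{proof}

\begin{lemma}\label{lem:faithful}
Every graph satisfies $\nu(G)\ge\nu^=(G)-1$.
\end{lemma}

\begin{proof}
Let $x$ be a transversal representation in $\R^d$, where $d=n-\nu^=(G)$. Regarded as a representation in $\R^{d+1}$, it is still transversal. By the analytic implicit function theorem, $x$ has a neighborhood $\mathcal N$ in the set of representations in $\R^{d+1}$ that is a connected real analytic manifold consisting of transversal representations.

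Fix an edge $vw$. Give $x_v$ and $x_w$ the last coordinate $t$, and leave all other vectors unchanged. The result is a representation, it lies in $\mathcal N$ for small $t$, and its inner product at $vw$ is $x_v\cdot x_w+t^2$. Thus the inner product at $vw$ is an analytic function on $\mathcal N$ that is not identically zero. The product of these functions over all edges is then not identically zero either, so $\mathcal N$ contains a faithful representation. Its Gram matrix shows that $\nu(G)\ge n-d-1$.
\end{proof}

\section{A list construction over infinite fields}\label{sec:fields}

Throughout this section $\F$ is an infinite field, of any characteristic.

\subsection{Elimination schemes}

Give each vertex $w$ of $G$ a nonempty list of colors $\Lambda_w\subseteq[d]$. Process the vertices one at a time. When $z$ is processed, choose a ranking of its current list $\Lambda_z$, and treat each unprocessed vertex $w$ as follows.
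\begin{itemize}
\item If $w$ is adjacent to $z$, we require $|\Lambda_z\cap\Lambda_w|\ge1$, and $\Lambda_w$ is unchanged.
\item If $w$ is not adjacent to $z$, we require $|\Lambda_z\cap\Lambda_w|\ge2$, and the first color of $\Lambda_z\cap\Lambda_w$ in the chosen ranking is deleted from $\Lambda_w$.
\end{itemize}
A choice of vertex order and rankings that meets all the requirements is an \emph{elimination scheme} for the initial lists. Note that no list ever becomes empty. We call the scheme a \emph{$d$-scheme} if every initial list is $[d]$.

\begin{theorem}\label{thm:scheme}
If $G$ has a $d$-scheme, then $G$ has a faithful representation in $\F^d$. In particular, $\mr^\F(G)\le d$.
\end{theorem}

A list $\Lambda_w$ stands for the subspace of vectors still available to $w$. That subspace will be close, in the Zariski sense, to the coordinate subspace determined by $\Lambda_w$.

\subsection{Degeneration to coordinate subspaces}

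For $\Lambda\subseteq[d]$ and a matrix $P$ over $\F$ with rows indexed by $[d]\setminus\Lambda$ and columns indexed by $\Lambda$, put
\[
L(P)=\{x\in\F^d:x_{[d]\setminus\Lambda}=Px_\Lambda\}.
\]
We use $x_\Lambda$ as coordinates on $L(P)$. The subspace $L(0)$ is spanned by the unit vectors indexed by $\Lambda$. Given lists $(\Lambda_w)$, we write $\bP=(P_w)$ for a family of such matrices, one for each vertex.

\begin{lemma}\label{lem:open}
Suppose that $G$ has an elimination scheme for the lists $(\Lambda_w)$. Then there is a polynomial $f$ over $\F$ in the entries of $\bP$, with $f(0)\ne0$, that has the following property. Let $f(\bP)\ne0$, and for each vertex $w$ let $\Psi_w$ be a finite set of nonzero linear functionals on $L(P_w)$. Then $G$ has a faithful representation $(x_w)$ such that
\[
x_w\in L(P_w)\quad\text{and}\quad\psi(x_w)\ne0
\qquad(w\in V(G),\ \psi\in\Psi_w).
\]
\end{lemma}

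\begin{proof}
We use induction on the number of vertices. For the graph with no vertices take $f=1$.

Let $z$ be the first vertex of the scheme, and let $c_1,c_2,\dots$ be its ranking of $\Lambda_z$. Let $W$ be the set of vertices other than $z$ that are not adjacent to $z$. For $w\in W$, let $c(w)$ be the color deleted from $\Lambda_w$ in the first step. The rest of the scheme is an elimination scheme for $G-z$ with the reduced lists. Let $f'$ be the polynomial it provides.

\smallskip
\emph{The reduced subspaces.}
For $\xi\in\F^{\Lambda_z}$, let $x_z\in L(P_z)$ be the vector with coordinates $\xi$. For $w\ne z$, the functional $y\mapsto x_z\cdot y$ on $L(P_w)$ has the form
\[
y\mapsto\sum_{j\in\Lambda_w}a_{w,j}\,y_j,
\qquad
(a_{w,j})_{j\in\Lambda_w}=B_w(\bP)\,\xi,
\]
where $B_w$ is a $\Lambda_w\times\Lambda_z$ matrix whose entries are polynomials in $\bP$. The $(i,j)$ entry of $B_w(0)$ is $1$ if $i=j$ and $0$ otherwise. Let $g(\bP)$ be the product, over $w\ne z$, of the minor of $B_w(\bP)$ with rows and columns $\Lambda_z\cap\Lambda_w$. Then $g(0)=1$. If $g(\bP)\ne0$, the requirements of the scheme give
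\begin{equation}\label{eq:ranks}
\operatorname{rank}B_w(\bP)\ge1\quad(w\ne z),
\qquad
\operatorname{rank}B_w(\bP)\ge2\quad(w\in W).
\end{equation}

Let $w\in W$ and $c=c(w)$, and suppose that $a_{w,c}\ne0$. Solving the equation $x_z\cdot y=0$ for $y_c$ shows that
\[
\{y\in L(P_w):x_z\cdot y=0\}=L(P'_w),
\]
where $P'_w$ belongs to the list $\Lambda_w\setminus\{c\}$ and has entries
\begin{equation}\label{eq:update}
(P'_w)_{cj}=-\frac{a_{w,j}}{a_{w,c}},
\qquad
(P'_w)_{ij}=(P_w)_{ij}-(P_w)_{ic}\frac{a_{w,j}}{a_{w,c}}
\end{equation}
for $i\notin\Lambda_w$ and $j\in\Lambda_w\setminus\{c\}$. For each neighbor $w$ of $z$ put $P'_w=P_w$. Write $\bP'=(P'_w)_{w\ne z}$ and
\[
h(\xi,\bP)=f'(\bP')\prod_{w\in W}a_{w,c(w)}^{\,1+\deg f'}.
\]
By \eqref{eq:update}, $h$ is a polynomial, and it is divisible by each $a_{w,c(w)}$. So $h(\xi,\bP)\ne0$ exactly when $\bP'$ is defined and $f'(\bP')\ne0$.

\smallskip
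\emph{The degeneration.}
Take $\bP=0$ and $\xi_{c_i}=t^i$, where $t\ne0$. Then $a_{w,j}=\xi_j$ for $j\in\Lambda_z\cap\Lambda_w$, and $a_{w,j}=0$ for the other $j\in\Lambda_w$. Since $c(w)$ is the first color of $\Lambda_z\cap\Lambda_w$, each ratio in \eqref{eq:update} is either zero or a positive power of $t$. Hence $f'(\bP')$ is a polynomial in $t$ with constant term $f'(0)\ne0$. As $\F$ is infinite, some $t\ne0$ gives a vector $\xi^0$ with $h(\xi^0,0)\ne0$. Define
\[
f(\bP)=g(\bP)\,h(\xi^0,\bP).
\]
Then $f(0)\ne0$.

\smallskip
\emph{The choice of $x_z$.}
Let $f(\bP)\ne0$, and let the sets $\Psi_w$ be given. We choose $\xi$ so that
\begin{enumerate}
\item $h(\xi,\bP)\ne0$;
\item $\psi(x_z)\ne0$ for all $\psi\in\Psi_z$;
\item for each neighbor $w$ of $z$, the functional $y\mapsto x_z\cdot y$ is nonzero on $L(P_w)$;
\item for each $w\in W$, this functional is not a scalar multiple of any member of $\Psi_w$.
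\end{enumerate}
Condition (1) excludes the zero set of a polynomial in $\xi$ that is nonzero at $\xi^0$. Condition (2) excludes finitely many proper subspaces, and by \eqref{eq:ranks} so do (3) and (4). Since $\F$ is infinite, such a $\xi$ exists.

For a neighbor $w$ of $z$, let $\Psi'_w$ be $\Psi_w$ together with the functional in (3). For $w\in W$, let $\Psi'_w$ consist of the restrictions of the members of $\Psi_w$ to the hyperplane $L(P'_w)$. These restrictions are nonzero by (4).

By (1), the induction hypothesis applies to $G-z$, $\bP'$ and the sets $\Psi'_w$. It gives a faithful representation of $G-z$ whose vectors are orthogonal to $x_z$ on $W$, and not orthogonal to $x_z$ on the neighbors of $z$. Adding $x_z$ gives the required representation of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
If every list is $[d]$, then $\bP$ has no entries and every subspace $L(P_w)$ is $\F^d$. Apply Lemma~\ref{lem:open} with all $\Psi_w$ empty.
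\end{proof}

\subsection{Three schemes}

\begin{proposition}\label{prop:delta}
Every graph $G$ has an $(n-\delta^*(G))$-scheme.
\end{proposition}

\begin{proof}
Let $k=\delta^*(G)$. Choose $S\subseteq V(G)$ with $\delta(G[S])=k$, and put $m=|S|-k\ge1$. We use the \emph{ordinary} colors $1,\dots,m$ and one \emph{private} color for each vertex outside $S$. This makes $n-k$ colors in all.

First process the vertices outside $S$, each ranking its private color first. When such a vertex is processed, its private color and the color $1$ are still in every list. So the requirements hold, and only that private color is deleted.

Next process $S$. Always choose an unprocessed vertex $z$ with the most ordinary colors in its list. Rank the ordinary colors in decreasing order, ahead of all private colors. We claim that the ordinary colors of each unprocessed vertex $w$ form the interval $[m-j]$, where $j$ is the number of its processed nonneighbors in $S$.

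The claim holds initially. Assume that it holds just before $z$ is processed. A vertex of $S$ has at most $m-1$ nonneighbors in $S$, so $m-j\ge1$, and $m-j\ge2$ if $z$ is a further nonneighbor of $w$. By the choice of $z$, we have $[m-j]\subseteq\Lambda_z$. Hence the requirements hold. If $w$ is not adjacent to $z$, it loses the color $m-j$, and the claim is preserved.
\end{proof}

We use the following standard description of treewidth. If $\tw(G)=t$, then $G$ is a spanning subgraph of a chordal graph with clique number $t+1$. Order the vertices so that the earlier neighbors of each vertex form a clique in the chordal graph, and color that graph greedily. This gives an ordering and a coloring $c:V(G)\to[t+1]$ such that
\begin{equation}\label{eq:tw}
\text{each vertex and its earlier neighbors in $G$ have distinct colors.}
\end{equation}

\begin{proposition}\label{prop:compl}
The graph $\co G$ has a $(\tw(G)+2)$-scheme and a $(2\delta^*(G)+1)$-scheme.
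\end{proposition}

\begin{proof}
In a scheme for $\co G$, a color is deleted from $\Lambda_w$ exactly when a neighbor of $w$ in $G$ is processed.

Let $t=\tw(G)$. Use the ordering and coloring of \eqref{eq:tw}, and let each $z$ rank $c(z)$ first. By induction, the colors missing from $\Lambda_w$ are those of its processed neighbors in $G$. Indeed, when $z$ is processed, \eqref{eq:tw} shows that $c(z)$ lies in $\Lambda_z$ and in the list of every later neighbor of $z$ in $G$. The color $t+2$ is never deleted, so all the requirements hold.

Let $k=\delta^*(G)$. Order the vertices so that each has at most $k$ earlier neighbors in $G$, and use $2k+1$ colors with arbitrary rankings. When $z$ is processed, every list has at least $k+1$ colors, and the list of a later neighbor of $z$ in $G$ has at least $k+2$. The intersections with $\Lambda_z$ therefore have at least one and at least two colors, respectively.
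\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Combine Theorem~\ref{thm:scheme} with Propositions~\ref{prop:delta} and~\ref{prop:compl}.
\end{proof}

\section{Shifting over the reals}\label{sec:real}

\subsection{Monotonicity}

The idea is to let the vectors at the two ends of an edge approach each other. In the limit, the equations for $G$ become the equations for the shifted graph.

\begin{proposition}\label{prop:shift}
Let $uv$ be an edge of $G$. If $G_{v\to u}$ has a transversal representation in $\R^d$, then so does $G$.
\end{proposition}

\begin{proof}
Write $G'=G_{v\to u}$. For $\eps\ne0$, make the invertible linear substitution
\[
x_u=y_v+\eps y_u,\qquad x_w=y_w\quad(w\ne u).
\]
We rewrite the equations $\Phi_G(x)=0$ in terms of $y$. The pair $uv$ is an edge of both graphs and gives no equation. The equations that involve neither $u$ nor $v$ are the same for both graphs. For $w\notin\{u,v\}$ there are four cases.
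\begin{enumerate}
\item The vertex $w$ is adjacent in $G$ to both $u$ and $v$. Then neither graph has an equation at $uw$ or $vw$.
\item It is adjacent to $u$ only. Then both graphs have the single equation $y_v\cdot y_w=0$.
\item It is adjacent to $v$ only. Then the equation for $G$ is
\[
y_v\cdot y_w+\eps\,y_u\cdot y_w=0,
\]
and the equation for $G'$ is $y_v\cdot y_w=0$.
\item It is adjacent to neither. Then the two expressions for $G$ are $y_v\cdot y_w$ and $y_v\cdot y_w+\eps\,y_u\cdot y_w$. They are an invertible linear combination of the two expressions $y_v\cdot y_w$ and $y_u\cdot y_w$ for $G'$.
\end{enumerate}
Consequently there is an invertible linear map $T_\eps$ such that
\[
T_\eps\,\Phi_G(x)=\Phi_{G'}(y)+\eps\,Q(y),
\]
where the quadratic map $Q$ collects the terms $y_u\cdot y_w$ of case (3) and does not depend on $\eps$.

By hypothesis, $\Phi_{G'}$ has a zero at which its differential is surjective. By the implicit function theorem, so does $\Phi_{G'}+\eps Q$ for all sufficiently small $\eps$. For such an $\eps\ne0$, the corresponding $x$ is a transversal representation of $G$.
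\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
The first assertion follows from Proposition~\ref{prop:shift} and \eqref{eq:nu-eq}. Together with Lemma~\ref{lem:mono}, it gives $\nu^=(G)\ge\omega^*(G)$. Lemma~\ref{lem:faithful} completes the proof.
\end{proof}

\subsection{Cliques obtained by shifting}

Let $G$ be connected. Take an ordering $v_1,\dots,v_n$ in which every vertex except $v_1$ has an earlier neighbor, and join each such vertex to its earliest neighbor. We call the resulting spanning tree $T$ a \emph{scan-first tree} with root $v_1$. Such trees are used in sparse certificates for connectivity \cite{CKT,NI}.

\begin{lemma}\label{lem:scan}
If $n\ge2$ and $T$ is a scan-first tree of $G$ with root $v_1$, then
\[
\omega^*(G)\ge1+\omega^*\bigl(G-E(T)-v_1\bigr).
\]
\end{lemma}

\begin{proof}
For $i=2,\dots,n$ in turn, apply the shift $v_i\to v_1$. By induction, just before step $i$ the neighbors of $v_1$ are the vertices other than $v_1$ that have a neighbor in $G$ among $v_1,\dots,v_{i-1}$. These include $v_i$, so the shift is along an edge. It moves exactly the edges that join $v_i$ to its children in $T$.

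At the end, $v_1$ is adjacent to all other vertices, and the remaining edges form $G-E(T)-v_1$. Shifts and deletions among the other vertices keep $v_1$ adjacent to all of them. So $v_1$ can be added to any clique that these operations produce.
\end{proof}

An ordering $v_1,\dots,v_n$ is a \emph{maximum cardinality search} if, for each $i$, no later vertex has more neighbors in $\{v_1,\dots,v_{i-1}\}$ than $v_i$ does. The induction in part (b) below follows the forest decomposition of Nagamochi and Ibaraki \cite{NI}.

\begin{proposition}\label{prop:cliques}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $H$ is a minor of $G$, then $\omega^*(G)\ge\omega^*(H)$.
\item[(b)] If some vertex has at least $k$ earlier neighbors in a maximum cardinality search of $G$, then $\omega^*(G)\ge k+1$. In particular, $\omega^*(G)\ge\delta^*(G)+1$.
\item[(c)] $\omega^*(\co G)\ge n-\tw(G)-1$.
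\end{enumerate}
\end{proposition}

\begin{proof}
(a) A contraction is a shift followed by a vertex deletion.

(b) We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$. By passing to the component of the given vertex, we may assume that $G$ is connected. Then every vertex of the search $v_1,\dots,v_n$ except $v_1$ has an earlier neighbor. Let $T$ be the associated scan-first tree, and put $G'=G-E(T)-v_1$.

Let $2\le i\le j$, and suppose that $v_j$ has $h$ neighbors in $G$ among $v_1,\dots,v_{i-1}$. Only the edge to the earliest of them is lost in $G'$, so $v_j$ has $\max\{h-1,0\}$ neighbors in $G'$ among $v_2,\dots,v_{i-1}$. This is a nondecreasing function of $h$. Therefore $v_2,\dots,v_n$ is a maximum cardinality search of $G'$, and in it the given vertex has at least $k-1$ earlier neighbors. By induction and Lemma~\ref{lem:scan},
\[
\omega^*(G)\ge1+\omega^*(G')\ge k+1.
\]
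For the last assertion, apply this to the final vertex of a maximum cardinality search of an induced subgraph with minimum degree $\delta^*(G)$.

(c) Let $t=\tw(G)$, and take an ordering and a coloring as in \eqref{eq:tw}. We describe shifts of $\co G$ by their effect on $G$. If $y$ and $z$ are nonadjacent in $G$, then the shift $z\to y$ in $\co G$ replaces their neighborhoods in $G$ by the union, at $z$, and the intersection, at $y$.

Treat the nonempty color classes one after another. Let $z$ be the first vertex of the current class. Apply the above shift to each other vertex $y$ of the class, in order, and then delete $z$. The class remains independent in $G$ throughout, so all these shifts are along edges of the complement. Apart from edges at $z$, no edge of $G$ is created.

Let $w$ be a later neighbor of $y$ in $G$. By \eqref{eq:tw}, $w$ has no neighbor in the class that precedes $y$. So $w$ is not adjacent to $z$ when $y$ is treated, and the edge $yw$ is removed if it is still present. Thus, once all classes have been treated, every edge of $G$ has disappeared. At most $t+1$ vertices have been deleted, and those that remain form a clique in the complement.
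\end{proof}

Theorem~\ref{thm:shift} and part (b) recover Hall's bound for $\nu(G)$ by the final degree in a maximum cardinality search \cite{Hall}. Part (c) recovers the bound of \cite{SvdH}. Shifts can also be interleaved freely with contractions, and Lemma~\ref{lem:scan} allows any scan-first tree at each stage.

\section{Consequences and related remarks}\label{sec:cons}

We first record what Theorem~\ref{thm:fields} gives for a graph and its complement.

\begin{corollary}\label{cor:weak}
For every graph $G$ on $n$ vertices and every infinite field $\F$,
\[
\mr^\F(\co G)\le2\M^\F(G)+1
\qquad\text{and}\qquad
\mr^\F(G)+\mr^\F(\co G)\le\frac{4n+2}{3}.
\]
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{eq:compl}, since $\delta^*(G)\le\M^\F(G)$ by \eqref{eq:delta}. It can be written as $\mr^\F(\co G)+2\mr^\F(G)\le2n+1$. Adding the same inequality with $G$ and $\co G$ interchanged gives the second.
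\end{proof}

\begin{corollary}\label{cor:exact}
Let $\F$ be an infinite field. If $\tw(G)=\delta^*(G)$ or $\Delta(G)\le\delta(G)+1$, then
\[
\mr^\F(G)+\mr^\F(\co G)\le n+2.
\]
In particular, this holds for all chordal graphs and all regular graphs.
\end{corollary}

\begin{proof}
In the first case, add \eqref{eq:delta} and \eqref{eq:compl}. In a chordal graph, both $\tw(G)$ and $\delta^*(G)$ are one less than the clique number. In the second case, apply \eqref{eq:delta} to $G$ and to $\co G$, and use $\delta(\co G)=n-1-\Delta(G)$.
\end{proof}

The regular case covers every generalized Johnson graph, including the graphs studied in \cite{HT} and their complements.

\begin{remark}[The Graph Complement Conjecture]
By Theorem~\ref{thm:shift}, the combinatorial inequality
\begin{equation}\label{eq:question}
\omega^*(G)+\omega^*(\co G)\ge n
\end{equation}
would imply $\nu(G)+\nu(\co G)\ge n-2$. This is the strongest form of the conjecture considered in \cite{BBFHHH}, and it implies \eqref{eq:gcc}. Proposition~\ref{prop:cliques} gives \eqref{eq:question} for chordal graphs and regular graphs. We do not know whether it holds in general.

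One cannot simply shift $G$ to a threshold graph and apply Theorem~\ref{thm:shift} on both sides. A shift along an edge of $G$ acts on $\co G$ along a nonedge, and such an operation can increase $\nu^=$. For example, shifting the middle edge of the four-vertex path turns its complement, which is again a path, into a triangle and an isolated vertex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIM}
American Institute of Mathematics,
\emph{Spectra of families of matrices described by graphs, digraphs, and sign patterns},
workshop of October 23--27, 2006, final report and open questions.

\bibitem{BBFHHH}
F.~Barioli, W.~Barrett, S.~M.~Fallat, H.~T.~Hall, L.~Hogben, and H.~van der Holst,
On the graph complement conjecture for minimum rank,
\emph{Linear Algebra Appl.} \textbf{436} (2012), 4373--4391.

\bibitem{BFGL}
F.~Barioli, S.~M.~Fallat, H.~Gupta, and Z.~Li,
The weak version of the graph complement conjecture and partial results for the delta conjecture,
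preprint, 2025.

\bibitem{BFHRS}
A.~Berman, S.~Friedland, L.~Hogben, U.~G.~Rothblum, and B.~Shader,
An upper bound for the minimum rank of a graph,
\emph{Linear Algebra Appl.} \textbf{429} (2008), 1629--1638.

\bibitem{CKT}
J.~Cheriyan, M.-Y.~Kao, and R.~Thurimella,
Scan-first search and sparse certificates: an improved parallel algorithm for $k$-vertex connectivity,
\emph{SIAM J. Comput.} \textbf{22} (1993), 157--174.

\bibitem{CdV}
Y.~Colin de Verdi\`ere,
Multiplicities of eigenvalues and tree-width of graphs,
\emph{J. Combin. Theory Ser. B} \textbf{74} (1998), 121--146.

\bibitem{Hall}
H.~T.~Hall,
The Delta Theorem: a dimension bound for faithful orthogonal graph representations,
arXiv:2601.01211.

\bibitem{vdH}
H.~van der Holst,
Two tree-width-like graph invariants,
\emph{Combinatorica} \textbf{23} (2003), 633--651.

\bibitem{HT}
T.~Hu and Q.~Tang,
Minimum-rank parameters of complements of threshold Kneser graphs,
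arXiv:2607.06480.

\bibitem{Kelmans}
A.~K.~Kelmans,
On graphs with randomly deleted edges,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{37} (1981), 77--88.

\bibitem{LV}
M.~Laurent and A.~Varvitsiotis,
A new graph parameter related to bounded rank positive semidefinite matrix completions,
\emph{Math. Program.} \textbf{145} (2014), 291--325.

\bibitem{LSS}
L.~Lov\'asz, M.~Saks, and A.~Schrijver,
Orthogonal representations and connectivity of graphs,
\emph{Linear Algebra Appl.} \textbf{114/115} (1989), 439--454;
correction, \textbf{313} (2000), 101--105.

\bibitem{Mitchell}
L.~Mitchell,
Graph degeneracy and orthogonal vector representations,
\emph{Electron. J. Linear Algebra} \textbf{39} (2023).

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki,
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph,
\emph{Algorithmica} \textbf{7} (1992), 583--596.

\bibitem{SvdH}
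J.~Sinkovic and H.~van der Holst,
The minimum semidefinite rank of the complement of partial $k$-trees,
\emph{Linear Algebra Appl.} \textbf{434} (2011), 1468--1474.

\bibitem{Whiteley}
W.~Whiteley,
Vertex splitting in isostatic frameworks,
\emph{Structural Topology} \textbf{16} (1990), 23--30.

\end{thebibliography}

\end{document}
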